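\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\theoremstyle{remark}
\newtheorem{nota}[prop]{Notation}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\fr}[1]{\zed^{\star #1}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\loday}{\mathcal{L}}
\newcommand{\injF}{\vartheta^*\mathrm{Inj}^{\mathbf{Fin}}}
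\newcommand{\injG}{\mathrm{Inj}^{\Gamma}}
\newcommand{\coad}{\overline{\mathrm{coad}}}
\newcommand{\Tc}{T_{\mathrm{coalg}}}
\newcommand{\A}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Higher Hochschild homology and multilinear words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Powell and Vespa described the higher Hochschild homology of wedges of circles, with square-zero coefficients, in terms of intrinsically defined polynomial outer functors on free groups. We give a short proof of their theorem, starting from the definitions.

The main tool is an expansion formula: on the multilinear part of a polynomial functor, any homomorphism of free groups acts as the signed sum of its multilinear subwords. This formula yields the right adjoint to the cross-effect, identifies it with a cellular chain group, and determines its largest outer subfunctor. It also shows that the functors obtained are injective, without any calculation of Ext groups.
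\end{abstract}

\maketitle

\section{Introduction}

To a pointed space $X$ and a functor $L$ on the category $\Gamma$ of finite pointed sets, Pirashvili \cite{Pir} associated the higher Hochschild homology $HH_*(X;L)$. Letting $X$ run through the classifying spaces of the free groups $\fr r$, that is, through wedges of circles, gives functors $HH_*(B(-);L)$ on the category $\gr$ of finitely generated free groups. If $L$ does not depend on the basepoint, inner automorphisms act trivially; Turchin and Willwacher \cite{TW} used this to construct representations of $\mathrm{Out}(\fr r)$.

Powell and Vespa \cite{PV} call a functor with this property \emph{outer}. Their main theorem expresses higher Hochschild homology through two right adjoints. The first, $\beta_d$, is right adjoint to the cross-effect $\cre_d$ from polynomial functors of degree at most $d$ to $\rat[\sym_d]$-modules. The second, $\omega$, is right adjoint to the inclusion of outer functors. The coefficients $\injF(\dd,-)$ are spanned by the injections out of $\dd=\{1,\ldots,d\}$, and $\injG(\dd,-)$ is the pointed variant. The definitions are recalled in Section \ref{sec:background}.

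The purpose of this paper is to give a short proof of that theorem, \cite[Theorem 6]{PV}:

\begin{THM}\label{THM:main}
Let $d\geq 1$ and $\lambda\vdash d$. As polynomial outer functors on $\gr$,
\[
HH_n\big(B(-);\injF(\dd,-)\big)\otimes_{\sym_d}S_\lambda\cong
\begin{cases}
\omega\beta_dS_{\lambda^\dagger}& n=d,\\
\coker(\coad_{\lambda^\dagger})& n=d-1,\\
0&\text{otherwise.}
\end{cases}
\]
Here $\coad_\mu:\beta_dS_\mu\to\bigoplus_\nu\beta_{d-1}S_\nu$ is the $\mu$-component of the coadjoint coaction, $\nu$ running over the partitions obtained from $\mu$ by removing a box.
\end{THM}

\subsection{Square-zero extensions and injectivity}

Let $A_V=\rat\oplus V$ be the square-zero extension by a finite-dimensional vector space $V$, and let $sV$ be $V$ placed in degree one. Write $\loday$ for the Loday construction and $\Psi\Tc(sV)$ for the exponential functor of the shuffle Hopf algebra on $sV$. The proof also gives the form of the result in \cite[Theorems 4 and 5]{PV}, including the products.

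\begin{THM}\label{THM:AV}
There are isomorphisms of functors from $\gr$ to graded-commutative algebras, natural in $V$:
\begin{align*}
HH_*(B(-);\loday(A_V,\rat))&\cong\Psi\Tc(sV),\\
HH_*(B(-);\loday(A_V,A_V))&\cong\omega\Psi\Tc(sV)\oplus\coker(\coad_{\Tc(sV)})[-1],
\end{align*}
where the last expression is a square-zero extension of its first summand.
\end{THM}

The interest of the functors $\omega\beta_dS_\lambda$ comes from the following characterization \cite[Theorems 7 and 17]{PV}, which we recover as well. Put $\A(G)=G_{\mathrm{ab}}\otimes\rat$ and $\alpha_dM=\A^{\otimes d}\otimes_{\sym_d}M$.

\begin{THM}\label{THM:inj}
For a $\rat[\sym_d]$-module $M$, the injective envelope of $\alpha_dM$ is $\beta_dM$ in the category of all polynomial functors, and $\omega\beta_dM$ in that of all polynomial outer functors. These categories are cogenerated by the functors $\beta_d\rat[\sym_d]$, respectively $\omega\beta_d\rat[\sym_d]$, for $d\in\nat$.
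\end{THM}

\subsection{Multilinear words}

Consider an $r$-tuple $w$ of words in which each of the letters $x_1,\ldots,x_d$ occurs exactly once. It labels a cell of the space of configurations of $d$ points on a wedge of $r$ circles. It is also a \emph{homomorphism} $\fr r\to\fr d$. The two readings are dual: the coefficient of the cell $w$ in a chain $z$ is the coefficient of the cell $(x_1,\ldots,x_d)$ in $w_*z$.

Consequently, a natural transformation into the top cellular chains is determined by one linear form. The expansion formula, Lemma \ref{lem:expansion}, shows that every linear form on the multilinear part of the source arises in this way. This is the universal property that defines $\beta_d$. Applied to conjugation by a letter, the same formula returns the cellular boundary, and this calculates $\omega$.

\subsection{Other references}

Theorems \ref{THM:main}--\ref{THM:inj} are due to Powell and Vespa; our contribution is the argument of Sections \ref{sec:beta} and \ref{subsec:omega}. It relates to earlier work as follows.

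\begin{enumerate}
\item In \cite{PV}, the functors $\beta_d$ are identified using the recollement of \cite{DV}, the exactness and monoidal properties of the polynomial filtration, and the associated graded of the group ring of a free group \cite{DPV}. The comparison with homology uses the classification of exponential functors and the coproduct on Hochschild homology. Injectivity rests on the Ext calculations of \cite{V} and the comparison theorem of \cite{DPV}. None of these results is used here.

\item Powell \cite{P1,P2} gives a second approach to these functors, through an equivalence with modules over the PROP of the Lie operad. That equivalence says more than we prove. Its proofs use the Ext calculations, at least in degrees $0$ and $1$, together with Koszul duality or the Poincar\'e--Birkhoff--Witt theorem. See also \cite{P3} for a description in terms of Mal'cev functors.

\item The topology that we use is known. The relation with configuration spaces is explained by Gadish and Hainaut \cite{GH}, following H\^o. The top cells are those of Moriyama \cite{Mor}; their functoriality and products are studied by Looijenga and Stavrou \cite{LS}. The two-step cellular complex, with its orientations and boundary, is due to Bibby, Chan, Gadish and Yun \cite[Section 2]{BCGY}. We include proofs of what we need.

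\item Passing to the multilinear weight space is the classical linearization of a polynomial functor \cite[Appendix I.A]{Mac}, with power maps in place of scalars, as in the Hodge decomposition \cite[Chapter 4]{L}. The signed subword counts in Lemma \ref{lem:expansion} are coefficients of the Magnus expansion \cite[Chapter 5]{MKS}. Conjugation by an unused letter is the universal conjugation of \cite[Section 9]{PV}.
\end{enumerate}

\medskip
\noindent{\bf Organization of the paper:}
Section \ref{sec:background} contains the definitions. Section \ref{sec:beta} proves the expansion formula, identifies $\beta_d$ and deduces Theorem \ref{THM:inj}. Section \ref{sec:hhh} proves Theorems \ref{THM:main} and \ref{THM:AV}.

\subsection{Notation and conventions}

\begin{enumerate}
\item Functors take values in $\rat$-vector spaces, and homology is rational.
\item The generators of $\fr n$ are $x_1,\ldots,x_n$; the group $\sym_n$ permutes them.
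\item For $\sym_d$-modules $M$ and $N$, the space $N\otimes_{\sym_d}M$ consists of the diagonal coinvariants, identified with the invariants by averaging. It is exact in each variable.
\item $M^\dagger=M\otimes\mathrm{sgn}_d$. The simple module $S_\lambda$ satisfies $(S_\lambda)^\dagger\cong S_{\lambda^\dagger}$, where $\lambda^\dagger$ is the conjugate partition.
\end{enumerate}

\section{Background}\label{sec:background}

This section recalls the objects that occur in the statements and writes them in terms of words and tuples.

\subsection{Polynomial functors and outer functors}

For a functor $F$ on $\gr$, let $k_i$ be the endomorphism of $F(\fr n)$ induced by sending $x_i$ to $1$ and fixing the other generators. The $k_i$ are commuting idempotents.

The functor $F$ is \emph{polynomial of degree at most $D$} if, for all $n$, every product of $D+1$ factors $1-k_i$ with distinct indices vanishes. The \emph{cross-effect} $\cre_dF$ is the image of $\prod_{i=1}^d(1-k_i)$ on $F(\fr d)$, with its $\sym_d$-action. Expanding $1=\prod_i(k_i+(1-k_i))$ gives $F(\fr n)\cong\bigoplus_{S\subset\mathbf n}\cre_{|S|}F$. Hence the degree of a non-zero polynomial functor is the largest $d$ with $\cre_dF\neq0$.

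Sums and quotients of outer functors are outer, so $\omega F$ is the largest outer subfunctor of $F$. It follows that $\omega$ commutes with direct sums and with images of idempotents, hence with $-\otimes_{\sym_d}M$.

\subsection{The exponential functor of the shuffle algebra}

For a commutative Hopf algebra $H$, the commutative algebra $\Psi H(G)$ represents the functor $A\mapsto\Hom(G,\Hom_{\mathrm{alg}}(H,A))$. Thus $\Psi H(\fr r)=H^{\otimes r}$, the homomorphism $x_1\mapsto x_1x_2$ acts by the coproduct, and $\zed\to1$ acts by the counit. The same definition applies to graded Hopf algebras, with Koszul signs.

We take $H=\Tc(U)=\bigoplus_nU^{\otimes n}$, with the shuffle product and the deconcatenation coproduct. The coadjoint coaction is $h\mapsto\sum h_{(2)}\otimes\chi(h_{(1)})h_{(3)}$, where $\chi$ is the antipode. Extending it diagonally to $H^{\otimes r}$ and projecting the last factor to $U$ defines
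\[
\coad:\Psi\Tc(U)\to\Psi\Tc(U)\otimes U.
\]
Since $\chi=-1$ on $U$, this map is the sum over the $r$ tensor factors of the operation ``detach the last letter, minus detach the first letter''.

\begin{nota}
For $I\subset\dd$, let $W_r(I)$ be the set of $r$-tuples $w=(w_1,\ldots,w_r)$ of possibly empty words in the letters $x_i$, $i\in I$, in which each letter occurs exactly once in total. We identify $w$ with the homomorphism $\fr r\to\fr d$ given by $x_j\mapsto w_j$. For instance, $\id=(x_1,\ldots,x_d)\in W_d(\dd)$.

For $u\in W_r(\dd\setminus i)$, let $u\cdot_jx_i$ and $x_i\cdot_ju$ be the elements of $W_r(\dd)$ obtained by placing $x_i$ at the end, respectively the beginning, of $u_j$.
\end{nota}

Take $U$ to have basis $x_1,\ldots,x_d$ in degree zero. Let $P_d\subset\Psi\Tc(U)$ and $P'_d\subset\Psi\Tc(U)\otimes U$ be the subfunctors of degree one in each letter, with $\sym_d$ permuting the letters. Then $P_d(\fr r)$ has basis $W_r(\dd)$, and $P'_d(\fr r)$ has basis the pairs $(u,i)$ with $i\in\dd$ and $u\in W_r(\dd\setminus i)$. For $d\geq1$, the functor $P'_d$ is induced from $P_{d-1}$ along $\sym_{d-1}\subset\sym_d$. In coordinates, $\coad:P_d\to P'_d$ is
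\begin{equation}\label{eq:coad}
(\coad\,z)_{(u,i)}=\sum_{j=1}^r\big(z_{u\cdot_jx_i}-z_{x_i\cdot_ju}\big).
\end{equation}
By definition, $\coad_\mu=\coad\otimes_{\sym_d}S_\mu$. Its source and target are identified in Corollary \ref{cor:beta}.

The product $P_d\otimes P_n\to P_{d+n}$ raises the indices in the second tuple by $d$ and shuffles the two tuples entry by entry. The same rule gives $P'_d\otimes P_n\to P'_{d+n}$. For any graded vector space $U$, substituting elements of $U$ for the letters gives
\begin{equation}\label{eq:schur}
\Psi\Tc(U)\cong\bigoplus_dP_d\otimes_{\sym_d}U^{\otimes d},\qquad
\Psi\Tc(U)\otimes U\cong\bigoplus_dP'_d\otimes_{\sym_d}U^{\otimes d}.
\end{equation}
These identifications respect the action of $\gr$, the products and $\coad$, since all these maps are linear combinations of permutations of tensor factors, with coefficients independent of $U$.

\subsection{The coefficients}

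For a pointed set or space $X$, let $\Delta\subset X^d$ consist of the tuples with two equal entries. Let $\Delta^+$ be the union of $\Delta$ with the tuples having an entry at the basepoint. For a pointed set $X$, the coefficients are defined by
\[
\injF(\dd,X)=\rat[X^d]/\rat[\Delta],\qquad\injG(\dd,X)=\rat[X^d]/\rat[\Delta^+].
\]
Higher Hochschild homology is obtained by applying the coefficients degreewise to a pointed simplicial set $X$ and taking homology. Thus
\begin{equation}\label{eq:HH}
\begin{aligned}
HH_*(X;\injF(\dd,-))&=H_*(X^d,\Delta),\\
HH_*(X;\injG(\dd,-))&=H_*(X^d,\Delta^+).
\end{aligned}
\end{equation}

The Loday construction $\loday(A_V,A_V)$ sends a finite pointed set $X$ to $A_V^{\otimes X}$, and $\loday(A_V,\rat)$ is the quotient obtained by applying the augmentation at the basepoint. Both extend to infinite sets by filtered colimits. Send $(p_1,\ldots,p_d)\otimes v_1\otimes\cdots\otimes v_d$ to the product of the elements $v_i$ placed at $p_i$. Since $V^2=0$ and $A_V^{\otimes X}=\bigoplus_{S\subset X}V^{\otimes S}$, this gives natural isomorphisms
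\begin{equation}\label{eq:loday}
\begin{aligned}
\loday(A_V,A_V)&\cong\textstyle\bigoplus_d\injF(\dd,-)\otimes_{\sym_d}V^{\otimes d},\\
\loday(A_V,\rat)&\cong\textstyle\bigoplus_d\injG(\dd,-)\otimes_{\sym_d}V^{\otimes d}.
\end{aligned}
\end{equation}
Multiplication corresponds to concatenation of tuples. The product on $HH_*$ is the Eilenberg--Zilber map followed by multiplication, so it corresponds to the cross product on the groups \eqref{eq:HH}.

\section{The functors $\beta_d$}\label{sec:beta}

The aim of this section is to show that $P_d$ has the universal property of $\beta_d\rat[\sym_d]$. The argument applies to any functor with a suitable basis, so that it will cover the cellular chains as well.

\subsection{The multilinear part of a polynomial functor}

Fix a functor $F$ of degree at most $D$. For $a\in\zed^n$, let $\psi^a$ be the endomorphism $x_i\mapsto x_i^{a_i}$ of $\fr n$.

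\begin{lem}\label{lem:weights}
There are orthogonal idempotents $\pi_\nu$ of $F(\fr n)$ with sum $1$, indexed by the $\nu\in\nat^n$ with $|\nu|\leq D$, such that
\[
F(\psi^a)=\sum_\nu a_1^{\nu_1}\cdots a_n^{\nu_n}\,\pi_\nu\qquad\text{for all }a\in\zed^n.
\]
\end{lem}

\begin{proof}
Choose $i_0,\ldots,i_D\in\mathbf n$, not necessarily distinct, and adjoin new generators $t_0,\ldots,t_D$ to $\fr n$. Define
\[
\fr n\xrightarrow{\ g\ }\fr{(n+D+1)}\xrightarrow{\ h\ }\fr n,\qquad
g(x_i)=x_i^{a_i}\prod_{s:\,i_s=i}t_s,\quad h(x_i)=x_i,\quad h(t_s)=x_{i_s}.
\]
Then $F(h)\prod_s(1-k_{t_s})F(g)$ is the iterated finite difference of $a\mapsto F(\psi^a)$ in the directions $i_0,\ldots,i_D$. It vanishes by the hypothesis on $F$. Hence $F(\psi^a)$ is a polynomial in $a$ of total degree at most $D$. Its coefficients are orthogonal idempotents with sum $1$, because $\psi^a\psi^b=\psi^{ab}$ and $\psi^{(1,\ldots,1)}=\id$.
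\end{proof}

\begin{defn}
The \emph{multilinear part} $\lin_dF\subset F(\fr d)$ is the image of $\pi_{(1,\ldots,1)}$, taken to be zero if $d>D$. For $\phi:\fr r\to\fr d$, put
\[
[\phi]=\pi_{(1,\ldots,1)}F(\phi):F(\fr r)\to\lin_dF.
\]
Equivalently, $[\phi]$ is the coefficient of $a_1\cdots a_d$ in $F(\psi^a\phi)$.
\end{defn}

The idempotent $\pi_{(1,\ldots,1)}$ is natural in $F$ and commutes with $\sym_d$. Therefore $\lin_d$ is an exact functor from polynomial functors to $\sym_d$-modules. Setting $a_i=0$ shows that $k_i$ is the sum of the $\pi_\nu$ with $\nu_i=0$. Hence
\begin{equation}\label{eq:lin=cr}
\pi_{(1,\ldots,1)}=\prod_{i=1}^d(1-k_i)\quad\text{and}\quad\lin_dF=\cre_dF\qquad\text{if $F$ has degree at most $d$.}
\end{equation}

\subsection{The expansion formula}

Given $\phi:\fr r\to\fr d$, spell $\phi(x_1),\ldots,\phi(x_r)$ as words in the $x_i^{\pm1}$, not necessarily reduced. A \emph{selection} $S$ is a choice, for each $i\in\dd$, of one occurrence of $x_i^{\pm1}$ in this tuple. Let $\epsilon(S)$ be the product of the selected exponents. Erasing the other letters and replacing the selected exponents by $1$ gives an element $\phi_S\in W_r(\dd)$.

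\begin{lem}\label{lem:expansion}
On every polynomial functor, $[\phi]=\sum_S\epsilon(S)\,[\phi_S]$, the sum being over all selections.
\end{lem}

\begin{proof}
Number the letters of the spelling from $1$ to $N$, the $s$th being $x_{i(s)}^{\epsilon_s}$. For $c\in\zed^N$, let $\phi_c$ be the homomorphism obtained by replacing each $\epsilon_s$ by $c_s$. It is the composite of $\psi^c:\fr N\to\fr N$ with two homomorphisms independent of $c$. By Lemma \ref{lem:weights}, $F(\phi_c)$ is thus a polynomial in $c$; write $A_S$ for its coefficient of $\prod_{s\in S}c_s$.

Composing $\phi_c$ with $\psi^a$ replaces $c_s$ by $a_{i(s)}c_s$. Extracting the coefficient of $a_1\cdots a_d$ gives
\[
[\phi_c]=\sum_{\text{selections }S}\Big(\prod_{s\in S}c_s\Big)A_S.
\]
Taking $c$ to be the indicator function of a selection $S$ shows that $A_S=[\phi_S]$. Now take $c=(\epsilon_s)$.
\end{proof}

\begin{exam}\label{exam:conj}
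Let $u\in W_r(\dd\setminus i)$. There is no selection in $u$, so $[u]=0$. In the conjugate $x_i^{-1}ux_i=(x_i^{-1}u_1x_i,\ldots,x_i^{-1}u_rx_i)$, a selection amounts to one of the $2r$ occurrences of $x_i^{\pm1}$. Hence
\[
[x_i^{-1}ux_i]=\sum_{j=1}^r\big([u\cdot_jx_i]-[x_i\cdot_ju]\big).
\]
\end{exam}

\subsection{The universal property}

\begin{defn}\label{defn:wordbasis}
A \emph{word basis of degree $d$} of a functor $E$ is a basis $(\langle w\rangle)_{w\in W_r(\dd)}$ of $E(\fr r)$, for each $r$, such that the following hold, where $z_w$ denotes the coordinates of $z$:
\begin{enumerate}
\item[(a)] $k_j\langle w\rangle=\langle w\rangle$ if $w_j$ is empty, and $k_j\langle w\rangle=0$ otherwise;
\item[(b)] $z_w=(E(w)z)_{\id}$ for all $z\in E(\fr r)$ and $w\in W_r(\dd)$.
\end{enumerate}
\end{defn}

\begin{exam}\label{exam:P}
The basis $W_r(\dd)$ of $P_d$ is a word basis. Condition (a) holds because $k_j$ applies the counit to the $j$th word. For (b), let $v\in W_r(\dd)$. To calculate $P_d(w)v$, one cuts each $v_j$ in all possible ways into consecutive, possibly empty, pieces labelled by the letters of $w_j$, and puts the piece labelled $x_i$ in position $i$. The tuple $(x_1,\ldots,x_d)$ appears once if $v=w$, and does not appear otherwise.
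\end{exam}

Suppose that $E$ has a word basis of degree $d$. An element of $W_r(\dd)$ has at most $d$ non-empty entries, so $E$ has degree at most $d$, by (a). By (a) and \eqref{eq:lin=cr}, the idempotent $\pi_{(1,\ldots,1)}$ preserves the $\id$-coordinate. Thus (b) becomes
\begin{equation}\label{eq:coord}
z_w=([w]z)_{\id}.
\end{equation}

\begin{prop}\label{prop:universal}
Let $E$ have a word basis of degree $d$. For every polynomial functor $F$ and vector space $M$, there is a natural bijection
\[
\Hom_\rat(\lin_dF,M)\xrightarrow{\ \cong\ }\Hom(F,E\otimes M),\qquad m\mapsto\widehat m,
\]
where $\widehat m(z)=\sum_{w\in W_r(\dd)}\langle w\rangle\otimes m([w]z)$ for $z\in F(\fr r)$.
\end{prop}

\begin{proof}
Let $\ell:\lin_d(E\otimes M)\to M$ be the $\id$-coordinate. By \eqref{eq:coord}, the maps $\ell[w]$ are the coordinates on $E(\fr r)\otimes M$. So the linear maps $\widehat m$ are characterized by the equations
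\begin{equation}\label{eq:char}
\ell\,[\phi]\,\widehat m=m\,[\phi]
\end{equation}
for $\phi\in W_r(\dd)$. By Lemma \ref{lem:expansion}, applied to $E\otimes M$ and to $F$, equation \eqref{eq:char} then holds for \emph{every} homomorphism $\phi:\fr r\to\fr d$. Hence, for $g:\fr r\to\fr s$ and $w\in W_s(\dd)$,
\[
\ell[w]\,g_*\widehat m=\ell[wg]\,\widehat m=m[wg]=m[w]\,g_*=\ell[w]\,\widehat m\,g_*.
\]
Thus $\widehat m$ is a natural transformation. Taking $\phi=\id$ in \eqref{eq:char} recovers $m$ as $\ell\circ\lin_d\widehat m$. Conversely, any natural transformation $f$ commutes with the $[\phi]$, so it satisfies \eqref{eq:char} for $m=\ell\circ\lin_df$, and $f=\widehat m$.
\end{proof}

\begin{cor}\label{cor:unique}
If $E$ has a word basis of degree $d$, then $w\mapsto\langle w\rangle$ is an isomorphism of functors $P_d\cong E$.
\end{cor}

\begin{proof}
By \eqref{eq:coord} for $P_d$, this map is $\widehat m$ for the $\id$-coordinate $m:\lin_dP_d\to\rat$.
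\end{proof}

\begin{cor}\label{cor:beta}
For a polynomial functor $F$ and an $\sym_d$-module $M$, there is a natural isomorphism
\begin{equation}\label{eq:adj}
\Hom(F,P_d\otimes_{\sym_d}M)\cong\Hom_{\sym_d}(\lin_dF,M).
\end{equation}
Hence $\beta_dM\cong P_d\otimes_{\sym_d}M$. For $\mu\vdash d\geq1$, one has $P'_d\otimes_{\sym_d}S_\mu\cong\bigoplus_\nu\beta_{d-1}S_\nu$, with $\nu$ as in Theorem \ref{THM:main}.
\end{cor}

\begin{proof}
The map $\widehat m:F\to P_d\otimes M$ lands in the $\sym_d$-invariants if and only if $m[\sigma w]=\sigma m[w]$ for all $\sigma$ and $w$. Since $[\sigma w]=\sigma[w]$ and $[\id]$ is surjective, this says that $m$ is equivariant, which proves \eqref{eq:adj}.

The functor $P_d\otimes_{\sym_d}M$ has degree at most $d$. By \eqref{eq:lin=cr}, restricting \eqref{eq:adj} to functors $F$ of degree at most $d$ gives the adjunction that defines $\beta_d$. The last statement follows from the branching rule, as $P'_d$ is induced from $P_{d-1}$.
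\end{proof}

\subsection{Injectivity}

The following proof is not needed for Section \ref{sec:hhh}.

\begin{proof}[Proof of Theorem \ref{THM:inj}]
As $\lin_d$ is exact, \eqref{eq:adj} shows that $\beta_dM$ is injective among polynomial functors. A non-zero functor of degree exactly $d$ has $\lin_d=\cre_d\neq0$, so it maps non-trivially to $\beta_d\rat[\sym_d]$. These injectives therefore cogenerate. Any map from an outer functor to $\beta_dM$ lands in $\omega\beta_dM$, which gives the same two statements for outer functors.

The standard basis of $\A$ is a word basis of degree one, so $P_1\cong\A$. The product $\A^{\otimes d}\to P_d$ is equivariant, and sends $x_{j_1}\otimes\cdots\otimes x_{j_d}$ to the sum of the tuples $w$ in which each $x_i$ occurs in $w_{j_i}$. These sums are non-empty and have disjoint supports, so the map is injective. It is bijective on $\cre_d$, where both sides have the permutations as a basis. Hence $\alpha_dM\subset\omega\beta_dM\subset\beta_dM$, and the three functors have the same multilinear part $\lin_d$. By \eqref{eq:adj}, a non-zero subfunctor of $\beta_dM$ has $\lin_d\neq0$, so it meets $\alpha_dM$. Thus both extensions of $\alpha_dM$ are essential.
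\end{proof}

\section{Higher Hochschild homology}\label{sec:hhh}

In this section we calculate the groups \eqref{eq:HH} for $X=B\fr r$ by cellular homology.

Geometric realization commutes with forming $X^d$, $\Delta$ and $\Delta^+$. A homotopy applied simultaneously to all coordinates preserves $\Delta$, and a pointed homotopy also preserves $\Delta^+$. We may therefore take $X$ to be the wedge of $r$ circles, each parametrized by $[0,1]$, and let a homomorphism act through any pointed map that induces it. An inner automorphism is induced by a map freely homotopic to the identity, so the functors $H_*(X^d,\Delta)$ are outer.

\subsection{The cellular complex}

\begin{prop}\label{prop:cells}
The homology of $(X^d,\Delta^+)$ is concentrated in degree $d$, and that of $(\Delta^+,\Delta)$ in degree $d-1$. There are $\sym_d$-equivariant isomorphisms of functors on $\gr$
\[
H_d(X^d,\Delta^+)\cong P_d^\dagger,\qquad H_{d-1}(\Delta^+,\Delta)\cong(P'_d)^\dagger.
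\]
They identify the connecting map with $\coad$, and the cross products with the products $P_d\otimes P_n\to P_{d+n}$ and $P'_d\otimes P_n\to P'_{d+n}$.
\end{prop}

\begin{proof}
\emph{Cells.} For $w\in W_r(\dd)$, consider the convex polytope
\[
C_w=\{t\in[0,1]^d\mid t_i\leq t_{i'}\text{ whenever $x_i$ precedes $x_{i'}$ in some $w_j$}\},
\]
oriented by $\mathbb R^d$. Map it to $X^d$ by putting the $i$th point at parameter $t_i$ on the $j$th circle, where $x_i$ occurs in $w_j$. For $u\in W_r(\dd\setminus i)$, define $C_{u,i}$ in the same way inside the face $t_i=1$ of the cube, with the $i$th point at the basepoint. Orient it as part of the boundary of the cube, outward normal first.

The interiors of the $C_w$ map homeomorphically onto the components of $X^d\setminus\Delta^+$, and their boundaries map to $\Delta^+$. The same holds for the $C_{u,i}$ and the pair $(\Delta^+,\Delta)$. This gives the concentration statements, and bases $[C_w]$ and $[C_{u,i}]$, which we match with those of $P_d$ and $P'_d$. A permutation of the coordinates relabels the cells and multiplies their orientations by its sign, which accounts for the twist $\dagger$.

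\emph{Naturality.} By Corollary \ref{cor:unique}, the first isomorphism is natural provided that the $[C_w]$ form a word basis. Collapsing the $j$th circle fixes the cell $C_w$ if $w_j$ is empty and sends it into $\Delta^+$ otherwise, which is (a).

For (b), realize $w$ by the map $f$ under which the $j$th circle runs at constant speed through the circles listed in $w_j$. The preimage under $f$ of the $i$th open edge is one open interval $J_i$. The preimage under $f^d$ of the open cell $C_{\id}$ is thus the box $\prod_iJ_i$. This box lies in the open cell $C_w$ and is mapped by an orientation-preserving homeomorphism. So the coefficient of $[C_{\id}]$ in $f^d_*[C_v]$ is $1$ if $v=w$ and $0$ otherwise, which is (b).

Inserting the basepoint in position $i$ gives a natural map $H_{d-1}(X^{\dd\setminus i},\Delta^+)\to H_{d-1}(\Delta^+,\Delta)$, which sends $[C_u]$ to $(-1)^{i-1}[C_{u,i}]$. Hence the naturality of the second isomorphism follows from that of the first.

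\emph{Boundary.} The facets $t_i=t_{i'}$ of $C_w$ map to $\Delta$. If $w=u\cdot_jx_i$, there is a facet $t_i=1$, which is $C_{u,i}$. If $w=x_i\cdot_ju$, there is a facet $t_i=0$, which gives the same cell with the opposite orientation. There are no other facets, so the connecting map is \eqref{eq:coad}.

\emph{Products.} The polytope $C_v\times C_w$ is subdivided by the cells of the entrywise shuffles of $v$ and $w$, with the same orientation. The same holds for $C_{u,i}\times C_w$ inside the face $t_i=1$.
\end{proof}

By the long exact sequence of the triple, $H_n(X^d,\Delta)=0$ for $n\notin\{d,d-1\}$, and there is a natural, equivariant exact sequence
\begin{equation}\label{eq:four}
0\to H_d(X^d,\Delta)\to P_d^\dagger\xrightarrow{\ \coad\ }(P'_d)^\dagger\to H_{d-1}(X^d,\Delta)\to0.
\end{equation}

\subsection{Calculating $\omega$}\label{subsec:omega}

\begin{prop}\label{prop:omega}
The kernel of $\coad:P_d\to P'_d$ is $\omega P_d$.
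\end{prop}

\begin{proof}
The kernel is outer by \eqref{eq:four}, so it lies in $\omega P_d$. Conversely, let $z\in\omega P_d(\fr r)$ and $u\in W_r(\dd\setminus i)$. By \eqref{eq:coad}, \eqref{eq:coord} and Example \ref{exam:conj},
\[
(\coad\,z)_{(u,i)}=\big([x_i^{-1}ux_i]z\big)_{\id}.
\]
Conjugate homomorphisms act in the same way on an outer functor. Hence $[x_i^{-1}ux_i]z=[u]z=0$.
\end{proof}

\subsection{Isotypical components and Loday coefficients}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Apply the exact functor $-\otimes_{\sym_d}S_\lambda$ to \eqref{eq:four}. Moving the sign twist onto $S_\lambda$ turns the middle map into $\coad_{\lambda^\dagger}$. By Proposition \ref{prop:omega} and Corollary \ref{cor:beta}, its kernel is
\[
(\omega P_d)\otimes_{\sym_d}S_{\lambda^\dagger}\cong\omega(P_d\otimes_{\sym_d}S_{\lambda^\dagger})\cong\omega\beta_dS_{\lambda^\dagger}.
\]
The result follows from \eqref{eq:HH}.
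\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:AV}]
The module $(V^{\otimes d})^\dagger$, placed in degree $d$, is $(sV)^{\otimes d}$, compatibly with concatenation. Apply $\bigoplus_d(-\otimes_{\sym_d}V^{\otimes d})$ and use \eqref{eq:schur}--\eqref{eq:loday}. Proposition \ref{prop:cells} then gives the first isomorphism, as algebras. The sequence \eqref{eq:four} and Proposition \ref{prop:omega} give the second, as graded functors; its two summands come from the groups $H_d(X^d,\Delta)$ and $H_{d-1}(X^d,\Delta)$ respectively.

The cross product is natural for maps of pairs. By Proposition \ref{prop:cells}, the first summand is therefore a subalgebra of $\Psi\Tc(sV)$, and the second is a quotient of $(\Psi\Tc(sV)\otimes sV)[-1]$ as a right module over the first. Finally, the second summand has square zero, since $H_{d+n-2}(X^{d+n},\Delta)=0$.
\end{proof}

\end{document}
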